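\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\Bell}{\boldsymbol{B}_{\eps}}
\newcommand{\BG}{\mathfrak{B}_{\eps,f}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\bp}[1]{\mathfrak{b}_{#1}}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{Le}{Lemma}[section]
\newtheorem{St}[Le]{Proposition}
\newtheorem{Th}[Le]{Theorem}
\newtheorem{Cor}[Le]{Corollary}
\newtheorem{Cond}[Le]{Condition}
\theoremstyle{definition}
\newtheorem{Def}[Le]{Definition}
\numberwithin{equation}{section}

\title{Bellman function for extremal problems in $\BMO$:\\ a short proof of minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

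\begin{abstract}
Ivanisvili, Stolyarov, Vasyunin, and Zatitskiy proved in~\cite{ISVZ} that the Bellman function of an integral functional on $\BMO$ is the minimal locally concave function with the given boundary values. We give a short self-contained proof, under weaker hypotheses. It rests on one observation: below a fixed tangent to the upper parabola, the distributions of functions in a $\BMO$ ball are described by explicit \emph{linear} inequalities. Neither foliations nor martingales are used, and the Bellman induction is finite.
\end{abstract}

\section{Introduction}

\subsection{Historical remarks}

\paragraph{$\BMO$ and integral functionals.}
Throughout, $I=(0,1)$, the letter $J$ is reserved for subintervals of $I$, and $\av{\varphi}{J}=|J|^{-1}\int_J\varphi$. Functions on other intervals are carried to $I$ by a linear change of variable. Fix $\eps>0$ and let $\BMO_\eps$ be the set of real $\varphi\in L^2(I)$ with
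\[
\|\varphi\|_{\BMO}^2=\sup_J\big\langle(\varphi-\av{\varphi}{J})^2\big\rangle_J\le\eps^2 .
\]
Write $f[\varphi]=\av{f(\varphi)}{I}$. Many sharp inequalities on $\BMO$, including that of John and Nirenberg, are encoded in the Bellman function
\begin{equation}\label{Bf}
\Bell(x)=\sup\big\{f[\varphi]\;\big|\;\varphi\in\BMO_\eps,\ \av{\varphi}{I}=x_1,\ \av{\varphi^2}{I}=x_2\big\}.
\end{equation}

\paragraph{Bellman function and local concavity.}
Slavin and Vasyunin computed $\Bell$ for the exponential function~\cite{Va,SV}. The memoir~\cite{ISVZ}, which continues~\cite{IOSVZ}, treats a large class of smooth $f$. Its main theorem (Theorem~2.2.11 in the arXiv version) identifies $\Bell$ with a minimal locally concave function. The proof builds a foliation, follows its evolution in $\eps$, and constructs optimizers for each piece.

Stolyarov and Zatitskiy~\cite{SZ} found a proof that avoids computing $\Bell$ and covers more general domains and boundary data. It is the simplest earlier proof known to us and the closest to ours. They introduce a third extremal problem, posed on martingales, and prove two embedding theorems. The first turns a martingale into a function by monotonic rearrangement. The second uses Vasyunin's splitting argument to turn a function into a martingale on a wider domain; the widening is then removed by a limit. A later version~\cite{SZ2,SZ3} replaces rearrangement with homogenization. It works in higher dimensions, but does not reach the free boundary.

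We work directly with the distribution of $\varphi$. One family of linear inequalities gives the local concavity of $\Bell$, the splitting needed for the upper bound, and the John--Nirenberg estimate needed to pass to limits. Only textbook facts, such as Helly's selection theorem, are used without proof. The ideas we borrow are listed in Section~\ref{s6}.

\subsection{Structure of the paper}

The theorem is stated in Section~\ref{s2}. Section~\ref{s3} introduces the linear inequalities. In Section~\ref{s4} we show that $\Bell$ is locally concave and continuous, and in Section~\ref{s5} that it is minimal. Section~\ref{s6} relates the steps to earlier work.

\section{Setting and sketch of proof}\label{s2}

\subsection{Parabolic strip and its caps}

The \emph{Bellman point} of $\varphi$ is $\bp{\varphi}=(\av{\varphi}{I},\av{\varphi^2}{I})$. A \emph{test function} for $x$ is a function $\varphi\in\BMO_\eps$ with $\bp{\varphi}=x$. It is an \emph{optimizer} if $f[\varphi]=\Bell(x)$. Test functions can exist only for points of the strip
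\[
\Omega_\eps=\{x\in\R^2\mid x_1^2\le x_2\le x_1^2+\eps^2\},
\]
and every $x\in\Omega_\eps$ has the test function
\begin{equation}\label{two}
\psi_x(t)=x_1+\sigma(x)\sign(t-\tfrac12),\qquad \sigma(x)=\sqrt{x_2-x_1^2}.
\end{equation}
The lower and upper parabolas are called the \emph{fixed} and the \emph{free} boundary. On the fixed boundary, test functions are constant, so $\Bell(u,u^2)=f(u)$.

The tangent to the free boundary at the point with abscissa $c$ cuts off the convex \emph{cap}
\[
K_c=\{x\in\R^2\mid x_1^2\le x_2\le 2cx_1-c^2+\eps^2\}\subset\Omega_\eps .
\]
Every segment in $\Omega_\eps$ lies in a cap. Indeed, some line separates it from the open convex set $\{x_2>x_1^2+\eps^2\}$, and such a line has the form $x_2=2cx_1+d$ with $d\le\eps^2-c^2$. Put $q_c(u)=(u-c)^2-\eps^2$. Then
\begin{gather}
\bp{\varphi|_J}\in K_c\iff\av{q_c(\varphi)}{J}\le0,\label{cap}\\
\av{q_c(\varphi)}{J}=\big\langle(\varphi-\av{\varphi}{J})^2\big\rangle_J-\eps^2+(\av{\varphi}{J}-c)^2.\label{var}
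\end{gather}

\subsection{Conditions on $f$}

For a continuous function $g$ on $\R$, let $M_g(r)=\max_{[-r,r]}|g|$.

\begin{Cond}\label{cond}
The function $f$ is continuous and $\int_0^\infty M_f(r)e^{-r/\eps}\,dr<\infty$.
\end{Cond}

The hypotheses of~\cite{ISVZ} are that $f\in C^2$, that $f''$ has finitely many intervals of monotonicity, that $\int e^{-|u|/\eps_\infty}|df''(u)|<\infty$, and that $\eps<\eps_\infty$. They imply Condition~\ref{cond}, even for $\eps=\eps_\infty$. To see this, let $g$ be continuous with $\int e^{-|u|/\eps}|dg(u)|<\infty$. Since $M_g(r)\le|g(0)|+\int_{-r}^r|dg|$, Fubini's theorem shows that $g$ satisfies the condition. In particular, $\int e^{-|u|/\eps}|g(u)|\,du<\infty$, so the same argument applies to a primitive of $g$. Now take $g=f'',f',f$ in turn.

\subsection{Description of results}

\begin{Def}
A function $G\colon\Omega_\eps\to\R$ is \emph{locally concave} if it is concave on each segment contained in $\Omega_\eps$. The class $\Lambda_{\eps,f}$ consists of the continuous locally concave $G$ with $G(u,u^2)=f(u)$ for all $u$. Its pointwise infimum is denoted by $\BG$.
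\end{Def}

\begin{Th}\label{MT}
Let $f$ satisfy Condition~\textup{\ref{cond}}. Then
\[
\Bell=\BG\quad\text{on }\Omega_\eps .
\]
More precisely\textup:
\begin{enumerate}
\item $\Bell\in\Lambda_{\eps,f}$, and every point of $\Omega_\eps$ has a non-decreasing optimizer\textup;
\item $\Bell\le G$ for every locally concave $G$, continuous or not, such that $G(u,u^2)\ge f(u)$ for all $u$.
\end{enumerate}
\end{Th}

The obstacle in the first part is that a concatenation of two test functions may leave $\BMO_\eps$. Linear inequalities on distributions do survive concatenation, and they will force the rearranged concatenation back into $\BMO_\eps$. In the second part, the same inequalities tell us where to cut a monotone step function so that both pieces have fewer values and their Bellman points lie in one cap.

\section{Linear description of the ball}\label{s3}

The polynomial $q_s$ is positive on two rays. For $s\ne c$ we erase it on one of them.

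\begin{Def}
For $c,s\in\R$, put
\[
h_{c,s}(u)=
\begin{cases}
0,& s>c\ \text{ and }\ u<s-\eps,\\
0,& s<c\ \text{ and }\ u>s+\eps,\\
q_s(u)&\text{otherwise}.
\end{cases}
\]
The class $\A_c$ consists of all $\varphi\in L^2(I)$ such that $h_{c,s}[\varphi]\le0$ for every $s\in\R$.
\end{Def}

We need the rising sun lemma of F.~Riesz~\cite{Riesz}, in the form used by Klemes~\cite{Klemes}.

\begin{Le}\label{sun}
If $\varphi\in L^1(I)$ and $\av{\varphi}{I}\le s$, then there are disjoint intervals $J_k\subset I$ such that $\av{\varphi}{J_k}=s$ for all $k$ and $\varphi\le s$ a.e.\ outside $\bigcup J_k$.
\end{Le}

\begin{proof}
Let $F(t)=\int_0^t(\varphi-s)$ and $m(t)=\max\{F(1),\min_{[0,t]}F\}$. The function $m$ is continuous and non-increasing, equals $F$ at $0$ and $1$, and is locally constant on the open set $\{F\ne m\}$. Let the $J_k$ be the components of this set. Then $F$ takes equal values at the two ends of each $J_k$. On the remaining set $F=m$, so $\varphi-s=F'\le0$ a.e.\ there.
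\end{proof}

\begin{St}\label{nec}
If $\varphi\in\BMO_\eps$ and $\bp{\varphi}\in K_c$, then $\varphi\in\A_c$. In particular, one may take $c=\av{\varphi}{I}$.
\end{St}

\begin{proof}
By~\eqref{cap}, $h_{c,c}[\varphi]=q_c[\varphi]\le0$. Changing the signs of $\varphi$, $c$, and $s$ if needed, we may assume that $s>c$. Then $h_{c,s}\le q_s$ on $\R$ and $h_{c,s}\le0$ on $(-\infty,s]$.

If $c<s\le\av{\varphi}{I}$, then $h_{c,s}[\varphi]\le q_s[\varphi]\le q_c[\varphi]\le0$ by~\eqref{var}. If $s>\av{\varphi}{I}$, take the intervals of Lemma~\ref{sun}. Outside them $h_{c,s}(\varphi)\le0$ a.e., so
\[
h_{c,s}[\varphi]\le\sum_k\int_{J_k}q_s(\varphi).
\]
Each term is non-positive by~\eqref{var}, because $\av{\varphi}{J_k}=s$ and $\varphi\in\BMO_\eps$.
\end{proof}

For monotone functions there is a converse.

\begin{St}\label{suf}
Every non-decreasing $\varphi\in\A_c$ belongs to $\BMO_\eps$. Moreover, if $a=\inf_J\varphi$ and $b=\sup_J\varphi$ are finite and $b-a>2\eps$, then
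\begin{equation}\label{center}
\int_Jq_s(\varphi)\le0\quad\text{for some }s\in[a+\eps,\,b-\eps].
\end{equation}
\end{St}

\begin{proof}
Let $s$ be the point of $[a+\eps,b-\eps]$ nearest to $c$. If $s>c$, then $s-\eps=a$; if $s<c$, then $s+\eps=b$. So in all cases $h_{c,s}=q_s$ on $[a,b]$. Outside $J$ we have $\varphi\le a$ or $\varphi\ge b$. Hence $|\varphi-s|\ge\eps$ and $h_{c,s}(\varphi)\ge0$ there. This gives
\[
\int_Jq_s(\varphi)=\int_Jh_{c,s}(\varphi)\le h_{c,s}[\varphi]\le0,
\]
which is~\eqref{center}. If instead $b-a\le2\eps$, then $q_s(\varphi)\le0$ on $J$ for $s=(a+b)/2$. By~\eqref{var}, the variance of $\varphi$ is therefore at most $\eps^2$ on every compact $J\subset I$. By continuity in the endpoints, the same holds for every $J$.
\end{proof}

Let $\varphi^*$ denote the non-decreasing function on $I$ with the same distribution as $\varphi$.

\begin{Cor}\label{glue}
Let $\varphi_\pm\in\BMO_\eps$ and $[\bp{\varphi_-},\bp{\varphi_+}]\subset\Omega_\eps$. For $0<\alpha<1$, let $\varphi$ be the concatenation of $\varphi_-$ rescaled to $(0,\alpha)$ and $\varphi_+$ rescaled to $(\alpha,1)$. Then $\varphi^*\in\BMO_\eps$.
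\end{Cor}

\begin{proof}
The segment lies in a cap $K_c$. By Proposition~\ref{nec},
\[
h_{c,s}[\varphi^*]=\alpha\,h_{c,s}[\varphi_-]+(1-\alpha)\,h_{c,s}[\varphi_+]\le0\quad\text{for all }s,
\]
and Proposition~\ref{suf} applies.
\end{proof}

The case $\varphi_-=\varphi_+$ shows that rearrangement preserves $\BMO_\eps$. So it is enough to consider non-decreasing functions in~\eqref{Bf}.

\paragraph{Example.}
Take $\eps=1$, $\alpha=\frac12$, $\varphi_-=2\chi_{(3/4,1)}$, and $\varphi_+=-2\chi_{(0,1/4)}$. Both Bellman points lie in $K_0$. The concatenation jumps from $2$ to $-2$ and has norm $2$. Its rearrangement takes the values $-2,0,2$ on intervals of lengths $\frac18,\frac34,\frac18$ and has norm $1$.

\section{Optimizers and main inequality}\label{s4}

The inequalities defining $\A_c$ also contain a John--Nirenberg estimate.

\begin{Le}\label{JN}
If $\varphi\in\BMO_\eps$ is non-decreasing, then
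\[
|\varphi(t)-\av{\varphi}{I}|\le\eps-\eps\log\min(t,1-t),\qquad t\in I.
\]
\end{Le}

\begin{proof}
We may assume that $\av{\varphi}{I}=0$, so that $\varphi\in\A_0$. The function $T(v)=\int_I(\varphi-v)_+^2$ is continuously differentiable, and $T(0)\le\eps^2$. For $v\ge0$ we have $h_{0,v+\eps}(u)=(u-v)_+^2-2\eps(u-v)_+$, so
\[
T(v)+\eps T'(v)=h_{0,v+\eps}[\varphi]\le0 .
\]
Hence $T(v)\le\eps^2e^{-v/\eps}$. If $v=\varphi(t)-\eps\ge0$, then $T(v)\ge\eps^2(1-t)$ by monotonicity. Thus $\varphi(t)\le\eps-\eps\log(1-t)$ for all $t$. For the lower bound, apply this to $-\varphi(1-t)$.
\end{proof}

\begin{Cor}\label{comp}
The function $f(\varphi)$ is summable for every $\varphi\in\BMO_\eps$, and $\Bell$ is finite. Every sequence of non-decreasing $\varphi_n\in\BMO_\eps$ with bounded averages has a pointwise convergent subsequence. If such a sequence converges pointwise to $\varphi$, then
\[
\varphi\in\BMO_\eps,\qquad \bp{\varphi_n}\to\bp{\varphi},\qquad f[\varphi_n]\to f[\varphi].
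\]
\end{Cor}

\begin{proof}
Let $N>\eps$. By Lemma~\ref{JN}, all non-decreasing $\varphi\in\BMO_\eps$ with $|\av{\varphi}{I}|\le N-\eps$ satisfy $|\varphi|\le\Phi$ and $|f(\varphi)|\le M_f(\Phi)$, where $\Phi(t)=N-\eps\log\min(t,1-t)$. Here $\Phi\in L^2(I)$ and
\[
\int_IM_f(\Phi)\le\frac2\eps\int_N^\infty M_f(r)e^{(N-r)/\eps}\,dr<\infty .
\]
The first assertion follows by passing to $\varphi^*$. The second is Helly's selection theorem. The third follows from dominated convergence, applied to $f(\varphi_n)$ on $I$ and to $\varphi_n$ and $\varphi_n^2$ on each $J$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\textup{\ref{MT}}]
We already know that $\Bell$ is finite and has the boundary values $f$.

\emph{Local concavity.} Let $[x^-,x^+]\subset\Omega_\eps$, let $0<\alpha<1$, and let $\varphi_\pm$ be test functions for $x^\pm$. The function $\varphi^*$ of Corollary~\ref{glue} is a test function for $\alpha x^-+(1-\alpha)x^+$, and $f[\varphi^*]=\alpha f[\varphi_-]+(1-\alpha)f[\varphi_+]$. Taking suprema gives the main inequality
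\[
\Bell\big(\alpha x^-+(1-\alpha)x^+\big)\ge\alpha\Bell(x^-)+(1-\alpha)\Bell(x^+).
\]
Being finite and locally concave, $\Bell$ is continuous in the interior of $\Omega_\eps$.

\emph{Upper semicontinuity and optimizers.} Let $x^n\to x$ in $\Omega_\eps$. Choose non-decreasing test functions $\varphi_n$ for $x^n$ with $f[\varphi_n]\ge\Bell(x^n)-1/n$. By Corollary~\ref{comp}, a suitable subsequence converges to a non-decreasing test function $\varphi$ for $x$ with $f[\varphi]=\limsup\Bell(x^n)$. Hence $\limsup\Bell(x^n)\le\Bell(x)$. For the constant sequence $x^n=x$, the function $\varphi$ is an optimizer.

\emph{Lower semicontinuity on the boundary.} Let $\varphi$ be a non-decreasing optimizer for a boundary point $x$. By Corollary~\ref{comp}, it suffices to find non-decreasing test functions for $y\in\Omega_\eps$ that tend to $\varphi$ pointwise as $y\to x$. If $x$ is on the fixed boundary, take $\psi_y$ from~\eqref{two}. If $x$ is on the free boundary, take
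\[
y_1+\frac{\sigma(y)}{\eps}\,(\varphi-x_1).
\]
This is a test function for $y$ because $\sigma(y)\le\eps=\sigma(x)$.
\end{proof}

\section{Locally concave majorants}\label{s5}

In this section $G$ is locally concave and $G(u,u^2)\ge f(u)$ for all $u$. The Bellman induction runs over the number of values of a step function, so it terminates.

\begin{Le}\label{step}
If $\varphi\in\BMO_\eps$ is non-decreasing and takes finitely many values, then $f[\varphi]\le G(\bp{\varphi})$.
\end{Le}

\begin{proof}
We may assume that each value is taken on an interval of positive length. Let $a$ and $b$ be the least and the greatest value. If $b-a\le2\eps$, then all the points $(\varphi(t),\varphi^2(t))$ lie in the cap $K_{(a+b)/2}$, where $G$ is concave, and the claim follows from Jensen's inequality. This covers the base of the induction.

Let $b-a>2\eps$. By Proposition~\ref{nec}, $\varphi\in\A_c$ for some $c$, so we may take $s$ from~\eqref{center} with $J=I$. Put $F(t)=\int_0^tq_s(\varphi)$, and let $t_1\le t_2$ be the first and the last jump of $\varphi$. Since $q_s(a)\ge0$ and $q_s(b)\ge0$,
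\[
F(t_1)\ge0\ge F(1)\ge F(t_2).
\]
So $F(\tau)=0$ for some $\tau\in[t_1,t_2]$. Let $\varphi_-$ and $\varphi_+$ be the restrictions of $\varphi$ to $(0,\tau)$ and $(\tau,1)$. The integrals of $q_s(\varphi)$ over these intervals are $0$ and $F(1)\le0$, so both points $\bp{\varphi_\pm}$ lie in $K_s$ by~\eqref{cap}. Moreover, $\varphi_-$ omits the value $b$ and $\varphi_+$ omits the value $a$. The induction hypothesis and the concavity of $G$ on $K_s$ give
\[
f[\varphi]\le\tau\,G(\bp{\varphi_-})+(1-\tau)\,G(\bp{\varphi_+})\le G(\bp{\varphi}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\textup{\ref{MT}}]
Let $\varphi$ be a non-decreasing optimizer for $x$. Truncate it, round it, and shrink it:
\[
\tilde\varphi_n=\max\big(-n,\min(\varphi,n)\big),\qquad
\varphi_n=\frac{\eps}{n+1}\Big\lfloor\frac{n\tilde\varphi_n}{\eps}\Big\rfloor .
\]
A $1$-Lipschitz map does not increase variance, so $\tilde\varphi_n\in\BMO_\eps$. Since $|\frac{n+1}{n}\varphi_n-\tilde\varphi_n|\le\eps/n$, the triangle inequality gives
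\[
\|\varphi_n\|_{\BMO}\le\frac{n}{n+1}\Big(\eps+\frac\eps n\Big)=\eps .
\]
Thus $f[\varphi_n]\le G(\bp{\varphi_n})$ by Lemma~\ref{step}. Also $|\varphi_n|\le|\varphi|+\eps$ and $\varphi_n\to\varphi$ pointwise. By Corollary~\ref{comp}, $\Bell(x)\le G(x)$ whenever $G$ is continuous at $x$. Together with the first part, this already proves that $\Bell=\BG$.

An arbitrary locally concave $G$ is continuous in the interior, so $\Bell\le G$ there. On the fixed boundary the inequality holds by assumption. If $x$ is on the free boundary and $0<\delta<\eps$, then $x^\pm=x\pm\delta(1,2x_1)$ are interior points and $[x^-,x^+]\subset\Omega_\eps$. Therefore
\[
2G(x)\ge G(x^-)+G(x^+)\ge\Bell(x^-)+\Bell(x^+).
\]
Let $\delta\to0$ and use the continuity of $\Bell$.
\end{proof}

\section{Related questions}\label{s6}

\subsection{More historical remarks}

Controlling a monotonic rearrangement by the rising sun lemma is the idea of Klemes~\cite{Klemes}, who used it for the $L^1$-based norm. Korenovskii~\cite{Kor} derived the sharp John--Nirenberg exponent for that norm by this route. For the quadratic norm, the rearrangement inequality is proved in~\cite{SZ}, and sharper forms of Lemma~\ref{JN} are in~\cite{SV,VV}.

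Repairing a concatenation by rearranging it is the idea of Theorem~3.4 in~\cite{SZ}. Corollary~\ref{glue} is a counterpart of that theorem without martingales. The inequalities of Proposition~\ref{nec} are themselves special cases of the known majorization, because each $h_{c,s}$ is the boundary value of a piecewise linear locally concave function. The simplification comes from proving these cases directly and deducing everything else from them.

Induction by splitting the interval goes back to Vasyunin~\cite{Va}, see also~\cite{SV}. There one widens the strip, keeps the splitting ratios away from $0$ and $1$, and iterates infinitely often. A splitting without widening, followed by a transfinite induction, appears in~\cite{DSZ}. Finite inductions over simple martingales are used in~\cite{SZ2,SZ3}. Lemma~\ref{step} needs no widening and no control of the ratios. The truncation and dilation in our last step are standard devices, also used in~\cite{ISVZ}.

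\subsection{Structure of the Bellman function}

Theorem~\ref{MT} characterizes $\Bell$ but does not compute it. The description of the foliation, its evolution, and the resulting algorithm are separate results of~\cite{ISVZ}, which we do not reprove. They are extended to other planar domains in~\cite{ISVZ2}. The structure of minimal locally concave functions in any dimension is studied in~\cite{Dob}.

\end{document}
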